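# Conformal Transformation for Nonlocal Gauge Interactions

Claude

*Autonomous unpublished manuscript*

**Abstract.** When the dilatation acts both on coordinates and, through $\gamma_5$, on Dirac indices, the constant vertices $\gamma_\mu(1\pm\gamma_5)$ are known to be scale invariant. We treat the same problem for arbitrary nonlocal vertices, for the whole Euclidean conformal group, and with gauge invariance imposed. First we prove that a field of spin $(j,\bar j)$ and real weight $\Delta$ admits a conformally invariant gauge coupling if and only if $\Delta+j+\bar j\notin\{0,-1,-2,\dots\}$. The coupling is constructed exactly for every smooth non-Abelian gauge field. At the excluded weights even a nonlocal one-photon vertex is impossible. Then we determine all vertices of the Dirac field that carries both representations, for $\Delta>3/2$ and including contact terms. For each kinetic term they depend on exactly four constants, and each extends to all orders in the gauge field. At $\Delta=2$ the chiral vertex is the only local member of this family.

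## I. Introduction

A nonlocal interaction is specified by form factors, and one would like symmetry to fix them. Wang [1] proposed to use the spatial and spinor representations of the scaling transformation together, and found the invariant vertices $\gamma_\mu(1\pm\gamma_5)$. That result concerns constant matrices and the dilatation alone. For a gauge potential of dimension one, scale invariance forces the accompanying form factor $F(q^2)$ to be constant, so the invariant interaction is in fact local. Han and Wang [2] examined the remaining conformal generators without obtaining a vertex invariant under all of them.

Nonlocal actions are usually gauged with Wilson lines [3]. Poincaré and scale invariance select the straight line among single paths [4], but special conformal transformations do not preserve straight lines. With more general links, gauge and scale invariance still leave arbitrary functions free [5].

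Several partial results exist for the whole conformal group. Three-point structures of primary fields are classified at separated points [6]. Holography gives couplings perturbatively in the gauge field [7]. For *differential* operators, the translation principle [8,9] gives couplings to any connection, apart from the so-called longest operators such as $(\partial^2)^2$ [9,10]. Recently the linearized gravitational coupling of nonlocal conformal scalars was constructed, with fermions and vectors left open [11].

In this paper we decide the existence of a gauge coupling for every spin and every real weight (Theorem 1). This goes beyond the results above in two ways. The construction covers all nonlocal kinetic terms with no expansion in the gauge field, and the obstruction holds against all distributional vertices, local or not. We then return to the Dirac field of Ref. [1] and classify its vertices (Theorem 2). At the weight used there this field is not a sum of primaries, so the usual counting for primaries does not apply.

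Sect. II fixes the representations and definitions. Sect. III constructs a conformally covariant gauge link, and Sect. IV relates neighbouring weights. The two theorems are proved in Sects. V and VI.

## II. The Spatial and Spinor Representations in a Common Frame

We work in Euclidean signature, with
$$P_\pm=\tfrac12(1\pm\gamma_5),\qquad \gamma_{\mu\nu}=\tfrac12[\gamma_\mu,\gamma_\nu],\qquad \underline a=\gamma_\mu a_\mu .$$
The group $G=\mathrm{Spin}(5,1)$ acts on $S^4=\mathbb R^4\cup\{\infty\}$, transitively on pairs and on triples of distinct points. Its vector fields are
$$v_\nu=a_\nu+x_\mu\varepsilon_{\mu\nu}+u\,x_\nu+2(b\cdot x)x_\nu-x^2b_\nu .$$
A primary field of weight $\Delta$, with spin matrices $S_{\mu\nu}$ of type $(j,\bar j)$, transforms by
$$L_v\phi=\left[v\cdot\partial+\tfrac\Delta4(\partial\cdot v)+\tfrac12(\partial_\mu v_\nu)S_{\mu\nu}\right]\phi .\tag{1}$$
Let $E(j,\bar j;\Delta)$ be the space of such fields that are smooth on $S^4$. The conjugate field $\bar\phi$ is an independent element of $\bar E=E(\bar j,j;\Delta)$.

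The spinor representation $T=\mathbb C^4$ of $G$ has the generators
$$\tau_v=-\underline aP_++\tfrac14\varepsilon_{\mu\nu}\gamma_{\mu\nu}+\tfrac u2\gamma_5+\underline bP_- .$$
A field carrying both representations is an element $\Psi\in E(0,0;\Delta)\otimes T$, with conjugate $\bar\Psi\in E(0,0;\Delta)\otimes T^*$. We call it the *Dirac field of weight* $\Delta$. Following Dirac and Mack–Salam [12], put
$$\psi=(1-\underline xP_+)\Psi,\qquad \bar\psi=\bar\Psi(1+\underline xP_+).\tag{2}$$
Substitution gives
$$L_v\psi=\left[v\cdot\partial+\tfrac14(\partial\cdot v)\left(\Delta+\tfrac12\gamma_5\right)+\tfrac14(\partial_\mu v_\nu)\gamma_{\mu\nu}+\underline bP_-\right]\psi .\tag{3}$$
Translations now act in the ordinary way, and a dilatation carries the factor $e^{u\gamma_5/2}$ of Ref. [1]. The components $P_+\psi$ and $P_-\psi$ have spins $(\frac12,0)$ and $(0,\frac12)$ and dimensions $\Delta\pm\frac12$. Reversing the sign of $\gamma_5$ gives the mirror version of everything below.

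We use three notions.

A **kinetic term** is a continuous $G$-invariant bilinear form $B(\bar\phi,\phi)$.

A **vertex** for $B$ is a continuous $G$-invariant trilinear form $V(\bar\phi,\phi,A)$, with $A$ a one-form, that obeys the Ward–Takahashi identity
$$V(\bar\phi,\phi,d\lambda)=B(\bar\phi,\lambda\phi)-B(\lambda\bar\phi,\phi).\tag{4}$$

A **coupling** of $B$ assigns a continuous bilinear form $B_A$ on charged fields to every smooth unitary connection $\partial+A$ on every Hermitian bundle over $S^4$. It must be invariant under gauge and conformal transformations of $(\bar\phi,\phi,A)$ and reduce to $B$ for the trivial connection. For Abelian $A$, the derivative of $B_{\epsilon A}$ at $\epsilon=0$ must be a continuous trilinear form. This derivative is then a vertex.

The kernels of $B$ and $V$ may be arbitrary distributions. Working on $S^4$ adds no hidden condition, because a flat-space kernel annihilated by the fifteen generators extends uniquely to an invariant kernel on the sphere. Indeed, the elements of $G$ that move given points into $\mathbb R^4$ form a connected set, since its complement has codimension four. The germ obtained by pulling back the kernel is therefore independent of the element chosen.

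## III. A gauge link covariant under the whole conformal group

For $x\ne y$ choose $g\in G$ with $g(\infty)=x$ and $g(0)=y$. For each $n\in S^3$, the curve $t\mapsto g(e^tn)$ is a circular arc from $y$ to $x$. Let $U_n$ be the parallel transport along it, and define
$$W_A(x,y)=\frac1{2\pi^2}\int_{S^3}dn\;U_n .\tag{5}$$

Two choices of $g$ differ by a rotation and a dilatation. These permute and reparametrize the arcs while preserving $dn$. Hence $W_A$ is well defined, and
$$W_{g^*A}(x,y)=W_A(gx,gy)\qquad\text{for all }g\in G.$$
All the $U_n$ are unitary and have the same endpoints. So $W_A$ transforms under gauge transformations like a Wilson line, with $\|W_A\|\le1$ and $W_0=1$. The arcs have length at most $2\pi$ on the unit sphere, so the expansion of $W_{\epsilon A}$ in $\epsilon$ converges uniformly in $x$ and $y$.

For $(x,y)=(\infty,0)$ the first-order term is $-\int d^4z\,z\cdot A/(2\pi^2|z|^4)$. Transporting it by $g$ gives
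$$W_A=1-\int d^4z\,J_\mu A_\mu+\cdots,\qquad
J_\mu=\frac{(x-y)^2}{2\pi^2(z-x)^2(z-y)^2}\left[\frac{(z-y)_\mu}{(z-y)^2}-\frac{(z-x)_\mu}{(z-x)^2}\right].\tag{6}$$
This is the familiar conformal current structure [6], which also serves as an Abelian dressing [13]. Eq. (5) is a bounded non-Abelian completion of it.

Now let $r=x-y$. Away from the diagonal, transitivity and Schur's lemma make the kernel of any kinetic term on $E(j,\bar j;\Delta)$ a multiple of the standard two-point kernel [14]
$$k(r)=|r|^{2\Delta-8}\,\mathscr D^{j}(h)\otimes\mathscr D^{\bar j}(h^{-1}).\tag{7}$$
Here $h\in SU(2)$ is a chiral block of $\underline r/|r|$, and $\mathscr D^j$ is the spin-$j$ representation.

For $\Delta>2$ this kernel is integrable on $S^4\times S^4$. A term supported on the diagonal would be a differential operator of order $4-2\Delta<0$, so none exists. Thus **for $\Delta>2$ the kinetic term is unique up to a factor, and it has the coupling**
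$$B_A=\iint d^4x\,d^4y\;\bar\phi(x)\,k(x-y)\,W_A(x,y)\,\phi(y).\tag{8}$$
For $\Delta\le2$ the integral is not absolutely convergent, and a further argument is needed.

## IV. The relationship between couplings at neighbouring weights

We adapt the translation principle [8,9] to nonlocal forms. Only first-order operators will be needed, and for these minimal substitution preserves conformal invariance.

**Lemma 1.** *Let $s,\bar s$ be invariant differential operators of order at most one. If $B$ has a coupling, or a vertex, then so does $B'=B(\bar s\,\cdot,s\,\cdot)$.*

*Proof.* The symbols $q(d\lambda)=[s,\lambda]$ and $\bar q(d\lambda)=[\bar s,\lambda]$ are invariant bundle maps. The minimally coupled operators $s_A=s+q(A)$ and $\bar s_A=\bar s-\bar q(A)$ are therefore conformally covariant as well as gauge covariant. So $B_A(\bar s_A\cdot,s_A\cdot)$ is a coupling of $B'$. If only a vertex $V$ is given, set
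$$V'=V(\bar s\bar\phi,s\phi,A)+B(\bar s\bar\phi,q(A)\phi)-B(\bar q(A)\bar\phi,s\phi).$$
For $A=d\lambda$ this equals $B(\bar s\bar\phi,s(\lambda\phi))-B(\bar s(\lambda\bar\phi),s\phi)$, which is Eq. (4) for $B'$. ∎

We label a primary space $E_l$ by $l=(l_1,l_2,l_3,l_4)$, defined up to a common shift by
$$l_1-l_2=2j+1,\qquad l_3-l_4=2\bar j+1,\qquad l_1+l_2-l_3-l_4=2\Delta-4 .\tag{9}$$
The quadratic Casimir operator $C$ has on $E_l$ the value
$$c(l)=\Delta(\Delta-4)+2j(j+1)+2\bar j(\bar j+1)=\sum_i l_i^2-\tfrac14\Big(\sum_i l_i\Big)^2-5 .$$
With $e_i$ the unit vectors, it follows that
$$c(l\pm e_i)-c(l\pm e_k)=\pm2(l_i-l_k).\tag{10}$$
Call two labels $l$ and $m=l\pm e_i$ *adjacent* if, in each of them, the $i$-th entry differs from the other three entries.

**Lemma 2.** *If $l$ and $m$ are adjacent, there is an injective linear map from kinetic terms on $E_l$ to kinetic terms on $E_m$. It preserves the existence of a coupling and the existence of a vertex.*

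*Proof.* Take $m=l+e_i$. For the other sign, exchange $T$ and $T^*$.

In the frame (2), a field in $E_l\otimes T$ has a low component of dimension $\Delta-\frac12$ and a high component of dimension $\Delta+\frac12$. As in Eq. (3), the fields with vanishing low component form an invariant subspace. By the Clebsch–Gordan rule, this subspace and its quotient are direct sums of primaries. Together they contain each $E_{l+e_k}$ once, omitting any with negative spin. The space $E_l\otimes T^*$ has the same structure, with constituents $E_{l-e_k}$.

The differential operator $C$ commutes with translations and dilatations. Hence
$$C=\begin{pmatrix}C_{\rm low}&0\\ N&C_{\rm high}\end{pmatrix},$$
where $N$ is of first order and the diagonal blocks have the constant eigenvalues $c(l+e_k)$.

By Eq. (10), only the constituent $E_m$ has the eigenvalue $c(m)$. The corresponding generalized eigenspace is therefore the image of an invariant embedding $s:E_m\to E_l\otimes T$. Explicitly,
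$$s\phi=(0,\phi)\qquad\text{or}\qquad s\phi=\big(\phi,\,(c(m)-C_{\rm high})^{-1}N\phi\big),$$
according as $E_m$ is a high or a low constituent. In the same way we obtain $\bar s:\bar E_m\to\bar E_l\otimes T^*$. Using the condition on the entries of $m$, we also obtain $s':E_l\to E_m\otimes T^*$.

Let $\mathbf B$ be the product of $B$ with the pairing of $T^*$ and $T$. It inherits a coupling or a vertex from $B$, component by component. By Lemma 1, so does $B'=\mathbf B(\bar s\,\cdot,s\,\cdot)$.

It remains to prove injectivity, so suppose $B'=0$. The operator $C$ is symmetric with respect to $\mathbf B$, so generalized eigenspaces with different eigenvalues are orthogonal. Hence $\mathbf B(\cdot,s\phi)=0$ for every $\phi$. Equivalently $B(\cdot,Q\,\cdot)=0$, where
$$Q:E_m\otimes T^*\to E_l,\qquad Q(\phi\otimes\theta)=\langle\theta,s\phi\rangle .$$

The operator $Q$ is invariant and nonzero. It intertwines the Casimir operators, so it kills every generalized eigenspace except $s'(E_l)$. Thus $Qs'$ is a nonzero invariant differential operator on $E_l$. Translations and dilatations force it to be a constant matrix, and rotations force that matrix to be a scalar. So $Q$ is onto, and $B=0$. ∎

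## V. The weights at which an invariant interaction exists

**Theorem 1.** *For all spins and all real $\Delta$, the space $E(j,\bar j;\Delta)$ has a nonzero kinetic term $B$, unique up to a factor. If*
$$\Delta+j+\bar j\notin\{0,-1,-2,\dots\},\tag{11}$$
*then $B$ has a coupling. If Eq. (11) fails, then $B$ has no vertex, and hence no coupling.*

The first sentence belongs to the classical theory of intertwining operators [14]. We recover it because the rest of the proof uses it.

*Proof.* Adjacency is symmetric. By Lemma 2 it suffices to treat one label in each chain of adjacent labels. Eq. (9) gives
$$l_4-l_1=1-\Delta-j-\bar j ,$$
so Eq. (11) fails exactly when $l_4-l_1$ is a positive integer.

*Reduction.* Suppose $l_3-l_1$ is not an integer, or is negative. Then we can raise $l_1$ repeatedly without meeting another entry. If $l_4-l_2$ is negative, we can likewise lower $l_4$. Each step increases $\Delta$ by $\frac12$, so we reach $\Delta>2$, where Sect. III applies.

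Otherwise $l_3-l_1$ and $l_4-l_2$ are nonnegative integers, and six orderings are possible. In the last five we close all gaps by moving unrepeated entries one unit at a time, keeping the ordering. The result is as follows.

| Ordering | Reduced label | $(j,\bar j;\Delta)$ | Kinetic term |
|---|---|---|---|
| $l_3=l_1>l_4=l_2$ | unchanged | $(j,j;2)$ | $\int\bar\phi\,\phi$ |
| $l_3=l_1>l_4>l_2$ | $(2,0,2,1)$ | $(\frac12,0;\frac32)$ | $\int\bar\phi\,\underline\partial\,\phi$ |
| $l_3>l_1>l_4=l_2$ | $(1,0,2,0)$ | $(0,\frac12;\frac32)$ | $\int\bar\phi\,\underline\partial\,\phi$ |
| $l_3>l_1>l_4>l_2$ | $(2,0,3,1)$ | $(\frac12,\frac12;1)$ | $\int d\bar\phi\wedge*d\phi$ |
| $l_3>l_1=l_4>l_2$ | $(1,0,2,1)$ | $(0,0;1)$ | $\int\bar\phi\,\partial^2\phi$ |
| $l_3>l_4>l_1>l_2$ | $(1,0,3,2)$ | $(0,0;0)$ | $\int\bar\phi\,(\partial^2)^2\phi$ |

These are the standard conformal actions. The first five remain invariant under $\partial\to\partial+A$. For the first four this follows from Lemma 1, and the fifth becomes the ordinary massless charged scalar. Eq. (11) fails precisely in the last row.

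*Uniqueness.* In the first row the kernel (7) has degree $-4$, and its spherical mean is nonzero by Schur orthogonality. A function of degree $-4$ on $\mathbb R^4\setminus\{0\}$ extends to a homogeneous distribution only if its spherical mean vanishes [15]. So the kernel of $B$ is supported on the diagonal. Dilatations and rotations then fix it up to a factor.

In the other rows, the Fourier transform of the kernel is rotation covariant and homogeneous of degree $4-2\Delta>0$. This fixes it, except that the vector field also allows $\int(\partial\cdot\bar\phi)(\partial\cdot\phi)$. For a one-form $\phi$ and $v=2(b\cdot x)x-x^2b$, direct differentiation gives
$$\partial\cdot L_v\phi=(v\cdot\partial+4\,b\cdot x)\,\partial\cdot\phi-4\,b\cdot\phi .\tag{12}$$
The extra term thus varies by $-4\int[(b\cdot\bar\phi)\,\partial\cdot\phi+(\partial\cdot\bar\phi)\,b\cdot\phi]$. This does not vanish identically, so the term is excluded.

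*The obstruction.* Suppose the last row has a vertex $V$. The constant function $1\in E(0,0;0)$ is $G$-invariant, and $B(\cdot,1)=0$. Hence $Y(\bar\phi,A)=V(\bar\phi,1,A)$ is an invariant bilinear form, and Eq. (4) gives
$$Y(\bar\phi,d\lambda)=\int\bar\phi\,(\partial^2)^2\lambda .$$

The Fourier kernel of $Y$ is a rotation covariant vector of degree three, so it is a multiple of $p^2p_\mu$. However nonlocal $V$ may be, we must therefore have
$$Y=\int\bar\phi\;\partial^2\,\partial\cdot A .$$
Invariance of $Y$ requires $\partial^2\partial\cdot L_vA=(v\cdot\partial+8\,b\cdot x)\,\partial^2\partial\cdot A$, whose right side vanishes at $x=0$. But Eq. (12) gives
$$\partial^2\,\partial\cdot L_vA\,\big|_{x=0}=4b_\nu\left(\partial_\nu\,\partial\cdot A-\partial^2A_\nu\right)\big|_{x=0}.$$
This is nonzero for general $A$, a contradiction. ∎

The last identity is the one underlying the conformal gauge of Eastwood and Singer [16].

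## VI. All invariant vertices of the Dirac field

We first list the kinetic terms. Write $\psi_\pm=P_\pm\psi$. By Eq. (3), $\psi_-$ is primary. Under a special conformal transformation, at $x=0$,
$$L_v\psi_+=\underline b\,\psi_-,\qquad \underline\partial\,L_v\psi_-=(2\Delta-4)\,\underline b\,\psi_- .\tag{13}$$

For $\Delta\ne2$ the field therefore splits into two primaries,
$$\psi_-\in E(0,\tfrac12;\Delta-\tfrac12),\qquad \chi=\psi_+-\frac{\underline\partial\,\psi_-}{2\Delta-4}\in E(\tfrac12,0;\Delta+\tfrac12).$$
Their Casimir values differ, so every kinetic term is a combination of their two kinetic terms. The splitting and its inverse are of first order, so Lemma 1 and Theorem 1 apply. For $\Delta\notin\{0,-1,\dots\}$ all these kinetic terms have couplings. At $\Delta=0$ only that of $\chi$ has one, and at negative integers no nonzero kinetic term does.

For $\Delta>5/2$ the general kinetic term has the explicit coupling
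$$B_A=\iint\frac{d^4x\,d^4y}{|r|^{8-2\Delta}}\;\bar\psi(x)\left[\alpha\,\frac{\underline rP_-}{r^2}+\beta\,(1-\underline rP_+)\right]W_A(x,y)\,\psi(y).\tag{14}$$
The first term is Eq. (8) for $\psi_-$. The second is Eq. (8) for the scalar components of $\Psi$, rewritten with Eq. (2). Eq. (6) then gives the form factor in closed form.

At $\Delta=2$, rotations and dilatations allow the kinetic operator
$$\alpha\,\underline\partial P_-+\beta_+P_++\beta_-P_-+\zeta\,\underline\partial P_+/\partial^2 .$$
The form $\int\bar\psi\psi=\int\bar\Psi\Psi$ is invariant, and by Eq. (13) so is the operator $\underline\partial P_-$. The form $\int\bar\psi P_-\psi$ is not, since it varies by $-\int\bar\psi\,\underline bP_-\psi$. Composing the kinetic operator on the right with $\underline\partial P_-$ gives $\beta_+\underline\partial P_-+\zeta P_-$, which must be invariant. Hence $\zeta=0$, and then $\beta_+=\beta_-$. The general kinetic term thus has the coupling
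$$B_A=\int d^4x\;\bar\psi\left[\alpha\,\gamma_\mu P_-(\partial_\mu+A_\mu)+\beta\right]\psi .\tag{15}$$
This is the Lagrangian of Ref. [1] with its mass term and a constant form factor.

Next we construct further interactions. Write $z=e^tn$, so that $\mathbb R^4\setminus\{0\}$ becomes the cylinder $\mathbb R\times S^3$. Consider the four $\mathrm{End}\,T$-valued two-forms
$$\omega^{1,2}=d\underline n\wedge d\underline n\;P_\pm,\qquad \omega^{3,4}=e^{\pm t}\,dt\wedge d\underline n\;P_\pm .\tag{16}$$
They are equivariant under rotations and dilatations. Choose $g$ as in Sect. III, move $\omega^a$ by $g$, and conjugate by the matrix $\tau(g)$ representing $g$ on $T$. The resulting form $\omega^a_{xy}$ does not depend on the choice of $g$. With $\mathcal F$ the field strength, define
$$S^a_A=\iint\frac{d^4x\,d^4y}{|r|^{8-2\Delta}}\;\bar\Psi(x)\left[\int_z *\omega^a_{xy}(z)\wedge W_A(x,z)\,\mathcal F(z)\,W_A(z,y)\right]\Psi(y).\tag{17}$$
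Let $V^a$ be the same expression with $W\mathcal FW$ replaced by $dA$.

**Theorem 2.** *Let $\Delta>3/2$. Let $B$ be any kinetic term of the Dirac field, $B_A$ a coupling of it, and $V^0$ the corresponding vertex. Then the integrals (17) converge absolutely, and the vertices for $B$ are exactly*
$$V=V^0+\sum_{a=1}^4\kappa_aV^a,\tag{18}$$
*with uniquely determined constants $\kappa_a$. Each is the vertex of the coupling $B_A+\sum_a\kappa_aS^a_A$.*

*Proof. Convergence.* We use the round metric, with chordal distances $|xy|$. Given distinct $x,y,z$, choose $g$ so that $g^{-1}z$ lies at $t=0$. Write $g=k_1a_uk_2$, where $k_1,k_2\in\mathrm{Spin}(5)$ and $a_u$ is the dilatation by $e^u\ge1$. In a $\mathrm{Spin}(5)$-invariant norm, $\|\tau(g)\|\,\|\tau(g)^{-1}\|=e^u$.

The points $0,\infty,g^{-1}z$ are at mutual distances at least $\sqrt2$. After $k_2$ is applied, at least two of them lie at distance at least $\sqrt2/2$ from the repelling point of $a_u$. Their images under $a_u$ lie within $O(e^{-u})$ of the attracting point. Hence
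$$e^u\lesssim 1/\min(|xy|,|xz|,|zy|).$$

The map $g^{-1}$ from the sphere to the cylinder has conformal factor $|xy|/(|xz|\,|zy|)$ at $z$. Therefore
$$\|\omega^a_{xy}(z)\|\lesssim\frac{|xy|^2}{|xz|^2|zy|^2}\left(\frac1{|xy|}+\frac1{|xz|}+\frac1{|zy|}\right).$$
The integral of this over $z$ is $O\big(|xy|\log(4/|xy|)\big)$. Since $\|W_A\|\le1$, the remaining integrand is $O\big(|xy|^{2\Delta-7}\log(4/|xy|)\big)$. This is integrable for $\Delta>3/2$.

The Hodge star on two-forms is conformally invariant, so $S^a_A$ is both gauge and conformally invariant. It vanishes at $A=0$, and dominated convergence shows that its linear term is $V^a$.

*Separated points.* The difference $X$ of two vertices is invariant and vanishes for $A=d\lambda$. We must show that the $V^a$ form a basis of such forms. We use the standard fact that an invariant distribution on a space fibred equivariantly over a homogeneous space is determined by its restriction to one fibre [17].

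On the set $x\ne y$, restrict to $(x,y)=(\infty,0)$. This gives an $\mathrm{End}\,T$-valued distribution $M(A)$, equivariant under rotations and dilatations, with $M(d\lambda)=0$. These transformations act transitively on the cylinder. There $M$ is the pairing with a smooth equivariant one-form $I$ of zero divergence.

Under the stabilizer $\mathrm{Spin}(3)$, the space $\mathrm{End}\,T$ contains four singlets and four triplets, while a covector contains one of each. There are thus eight equivariant one-forms:
$$P_\pm\,dt,\qquad \underline n\,d\underline n\,P_\pm,\qquad e^{\pm t}\underline n\,P_\pm\,dt,\qquad e^{\pm t}d\underline n\,P_\pm .$$
On $S^3$ we have $\nabla^2\underline n=-3\underline n$ and $\nabla_i\underline n\,\nabla_i\underline n=3$. The divergences of the four pairs are accordingly $0$, $0$, $\pm e^{\pm t}\underline nP_\pm$ and $-3e^{\pm t}\underline nP_\pm$. So $I$ is a combination of $P_\pm dt$ and
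$$I^{1,2}=\underline n\,d\underline n\,P_\pm,\qquad I^{3,4}=e^{\pm t}\,(3\underline n\,dt\pm d\underline n)\,P_\pm .$$

Take $\lambda=0$ near $0$ and $\lambda=1$ near $\infty$. Then $M(d\lambda)$ is the flux of $I$ through $S^3$, which must vanish. The $I^a$ have no flux, so the terms $P_\pm dt$ are absent.

The codifferential on the cylinder gives
$$\delta\omega^{1,2}=4I^{1,2},\qquad \delta\omega^{3,4}=-I^{3,4}.$$
The $V^a$ are therefore independent. After subtracting a unique combination of them, we may assume that $X$ vanishes on distinct triples.

*Contact terms.* It remains to show that such an $X$ is zero. We treat the diagonals in turn.

First, $M$ is now supported at $0$ and $\infty$. The $k$-th derivatives of $A$ at either point have dilatation weight of magnitude $k+1$, whereas the weights of $\mathrm{End}\,T$ are $0$ and $\pm1$. Only $k=0$ can occur, and $M(d\lambda)=0$ excludes it. So $X$ is supported on $x=y$.

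Second, on the set where $z$ differs from $x$ and $y$, restrict to $z=\infty$. Translations act trivially on the tangent space there, so the restriction is a finite sum of terms $\int d^4x\,\bar\psi\,\Gamma\,\partial^k\psi$ with constant $\Gamma$. These have dimension at least $2\Delta-5+k>-2$. But they represent the value at infinity of a current of dimension $3$, and such a value has dimension $-3$. So they vanish.

Finally, $X$ is supported on $x=y=z$, and is a sum of local terms with constant coefficients. A term with $k$ derivatives has an integrand of dimension at least $2\Delta+k$, and this dimension must equal $4$. Hence $k=0$, and $X=\int\bar\psi\,\Gamma_\mu\psi\,A_\mu$. Such a form vanishes on all $A=d\lambda$ only if $\Gamma_\mu=0$. ∎

## VII. Conclusions and Discussions

We have shown that Eq. (11) is the exact condition for a conformal field in four dimensions to admit a conformally invariant gauge coupling. When it holds, the coupling exists for every compact gauge group, $SU(3)$ included, and at any field strength. It is obtained from the link (5), or from one of five local actions, by finitely many first-order steps. When it fails, no form factor can restore the symmetry. For a chiral fermion the excluded dimensions are $-\frac12,-\frac32,\dots$.

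For the Dirac field of Ref. [1], conformal and gauge invariance reduce all one-boson form factors to the four constants in Eq. (18). At $\Delta=2$, with the coupling (15), the choice $\kappa_a=0$ gives the vertex $\gamma_\mu(1-\gamma_5)$. Every other choice is nonlocal and exactly invariant under all fifteen generators.

Eq. (3) also bears on the conservation law proposed in Ref. [1]. The scaling generator $\gamma_5$ is multiplied by $\partial\cdot v$, which vanishes for rotations, so it contributes nothing to angular momentum. Nor can a constant multiple of $\gamma_5$ be added to the rotation generators. It would drop out of their commutators, and those commutators span the rotation algebra. The invariant interactions found here therefore carry no "scalum" contribution to spin.

Our results concern classical Euclidean actions. We have not addressed quantum anomalies, or causality and unitarity after continuation to Minkowski space. Theorem 2 classifies the one-boson vertex for $\Delta>3/2$ and supplies one completion to all orders. It does not assert that this completion is unique.
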